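\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\rH}{\mathrm H}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Area}{Area}

\title{Non-abelian uniform boundedness for fibred surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F35, 14D06, 14G05, 32Q45}
\keywords{Fibred surfaces, fundamental groups, geometric torsion conjecture, ball quotients, Latt\`es maps}

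\begin{document}

\begin{abstract}
The geometric torsion conjecture, proved by Looper and Yap, implies that only finitely many groups occur as the first homology of a complex surface with a genus $g$ fibration over $\PP^1$ admitting a section. We show that the corresponding statement for fundamental groups is false. For every sufficiently large $g$, infinitely many fundamental groups occur, and their second Betti numbers are unbounded. The examples are the pull-backs of a single fibration along Latt\`es maps, and the section comes from a cusp of a ball quotient. We also show that, among genus $5$ fibrations over $\PP^1$ without multiple fibres, the \'etale fundamental groups fall into infinitely many commensurability classes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
We work over $\CC$. A \emph{genus $g$ fibration} is a morphism $f\colon S\to B$ from a smooth projective surface onto a smooth curve whose general fibre $F$ is connected of genus $g$. If $B=\PP^1$ and $f$ has a section, or more generally no multiple fibre, then $\pi_1(S)$ is a quotient of $\pi_1(F)$. It is therefore generated by $2g$ elements. Its relations come from the singular fibres, whose number is not bounded in terms of $g$. This leads to the following question.

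\begin{question}[Non-abelian uniform boundedness]\label{question}
Fix $g$. Do only finitely many groups occur, up to isomorphism, as $\pi_1(S)$ for a genus $g$ fibration $S\to\PP^1$ with a section?
\end{question}

We do not know of a printed statement of this question for general $g$. It is the non-abelian form of the geometric torsion conjecture for Jacobians over $\CC(t)$. Indeed, the torsion of $\rH_1(S,\ZZ)$ is dual to that of the N\'eron--Severi group of $S$. The latter embeds in the Mordell--Weil group of the Jacobian of $f$ modulo its constant part; see \cite{Gu26}, where the argument is given for Lefschetz pencils. The known restrictions concern either special fibres or the abelianization:
\begin{itemize}
\item (Xiao \cite{Xi91}) A description of the fundamental groups of elliptic and hyperelliptic fibrations. See also Gurjar--Kolte \cite{GK15} for genus $2$.
\item (Bakker--Tsimerman \cite{BT18}) Uniform boundedness of torsion for non-isotrivial abelian varieties with real multiplication over complex function fields.
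\item (Looper--Yap \cite{LY26}; see also Gao--Gu \cite{GG26}) The geometric torsion conjecture in general. It gives a positive answer to Question \ref{question} with $\rH_1(S,\ZZ)$ in place of $\pi_1(S)$.
\item (Gu \cite{Gu26}) An explicit bound for the torsion of the N\'eron--Severi group in terms of the genus of a Lefschetz pencil.
\end{itemize}

Outside algebraic geometry even the abelian statement fails. Ozbagci and Stipsicz \cite{OS00} found genus $2$ Lefschetz fibrations over the sphere with infinitely many first homology groups, and their total spaces carry no complex structure. In the algebraic setting, Bogomolov and Katzarkov \cite{BK98} obtained many fundamental groups from ramified base changes of a fibration, but the genus of the base grows in their construction.

\subsection{Fibrations with a section}
Our main result answers Question \ref{question} negatively. For a smooth projective surface $S$, put
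\[
\beta(S)=\dim_\QQ\rH^2(\pi_1(S),\QQ).
\]
This number is finite and depends only on the group $\pi_1(S)$. It is a lower bound for the number of relations in any presentation of that group.

\begin{theorem}\label{main}
There is an integer $g_0$ with the following property. For every $g\geq g_0$ there exist a genus $g$ fibration $f\colon S\to\PP^1$ with a section, maps $\lambda_n\colon\PP^1\to\PP^1$ of degree $n^2$ for $n\geq1$, and a constant $c$, such that any smooth projective model $S_n$ of the pull-back of $f$ along $\lambda_n$ satisfies
\[
\beta(S_n)\geq n^2-c .
\]
In particular, genus $g$ fibrations over $\PP^1$ with a section have infinitely many fundamental groups.
\end{theorem}

The same conclusion follows over every base.

\begin{corollary}\label{anybase}
Let $B$ be a smooth projective curve and let $g\geq g_0$. Then $\beta$ is unbounded on the genus $g$ fibrations over $B$ with a section.
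\end{corollary}

The proof starts from a ball quotient of Hirzebruch, which maps to an elliptic curve in such a way that one of its cusps is a section. We pass to a finite cover with large cusps, pull back by multiplication by $n$, and divide by an involution to make the base rational. If the involution has no fixed point on the ball quotient, then the cusps remain large after division. An area estimate then shows that all but a bounded part of the second cohomology of the compactified surface comes from its fundamental group. The natural involution does have fixed points, and we remove them by twisting it with a central element of a Heisenberg group.

The area estimate adapts the argument used by Agol \cite{Ag00} and Lackenby \cite{La00} for Dehn fillings of hyperbolic $3$-manifolds, which refines the $2\pi$ theorem of Gromov and Thurston. The principle that filling large cusps preserves asphericity is well known; see Hummel--Schroeder \cite{HS96} for ball quotients, and Osin \cite{Os07} and Groves--Manning \cite{GM08} for the group-theoretic theory. Llosa Isenrich and Py \cite{LP25} used fillings of ball quotients to construct K\"ahler groups. We prove the version that we need directly. What is new here is its application to a sequence of fibrations with fixed genus, rational base and a section.

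\subsection{\'Etale fundamental groups}
We do not know whether the groups in Theorem \ref{main} are residually finite, so that theorem does not distinguish their profinite completions. If the section is replaced by the weaker condition that there be no multiple fibre, finiteness fails for \'etale fundamental groups as well, already in small genus.

\begin{theorem}\label{etale}
For every $n\geq1$ there is a genus $5$ fibration $Z_n\to\PP^1$ without multiple fibres such that $\pi_1(Z_n)$ contains $\ZZ^{2n^2+2}$ as a subgroup of finite index. In particular, the \'etale fundamental groups of the $Z_n$ are pairwise non-commensurable.
\end{theorem}

This construction uses maps from products of curves to an elliptic curve of the kind studied by Dimca, Papadima and Suciu \cite{DPS09}.

Two variants of Question \ref{question} are not decided here: the one for semistable fibrations, and the one for \'etale fundamental groups in the presence of a section. We have not made $g_0$ explicit.

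\medskip
\noindent{\bf Structure of the paper.}
Section \ref{sec:gen} contains elementary facts on $\beta$ and on cusps of ball quotients. In Section \ref{sec:deep} we bound $\beta$ from below for compactifications of ball quotients with large cusps. The free involution is constructed in Section \ref{sec:inv}. Theorem \ref{main} and Corollary \ref{anybase} are proved in Section \ref{sec:main}. Section \ref{sec:etale}, which is independent of the others, proves Theorem \ref{etale}.

\section{Generalities on fibred surfaces and ball quotients}\label{sec:gen}

\subsection{The second Betti number of the fundamental group}
Hopf's exact sequence
\[
\pi_2(S)\to\rH_2(S,\ZZ)\to\rH_2(\pi_1(S),\ZZ)\to0
\]
gives an identification
\begin{equation}\label{hopf}
\rH^2(\pi_1(S),\QQ)=\{\alpha\in\rH^2(S,\QQ)\mid \alpha\text{ vanishes on the image of }\pi_2(S)\}.
\end{equation}

\begin{lemma}\label{monotone}
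If there is a dominant rational map $S'\dashrightarrow S$ of smooth projective surfaces, then $\beta(S')\geq\beta(S)$.
\end{lemma}

\begin{proof}
Blowing up points does not change $\pi_1(S')$, so we may assume that the map is a morphism. Pull-back is then injective on $\rH^2(S,\QQ)$, and it preserves the condition in \eqref{hopf}.
\end{proof}

The next lemma will let us pass from one genus to all large ones.

\begin{lemma}\label{raise}
Let $F$ be a smooth projective geometrically connected curve of genus $\gamma$ over $K=\CC(t)$, with a point $P\in F(K)$. For every $g\geq3\gamma$ there is a double cover $F'\to F$ over $K$ such that $F'$ is geometrically connected of genus $g$ and $F'(K)\neq\emptyset$.
\end{lemma}

\begin{proof}
Put $k=g-2\gamma+1$, so that $2k-1\geq2\gamma+1$. The divisor $(2k-1)P$ is very ample. By Bertini's theorem there is a function $\phi\in K(F)$ with polar divisor $(2k-1)P$ and reduced divisor of zeros. The double cover defined by $\sqrt\phi$ has $2k$ geometric branch points. It is thus geometrically connected of genus $2\gamma-1+k=g$. It is ramified over $P$, so the point above $P$ is rational.
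\end{proof}

\subsection{Cusps of ball quotients}\label{sec:cusps}
Let $\BB$ be the complex $2$-ball, with its invariant metric normalized so that the sectional curvatures lie in $[-4,-1]$. Let $\Gamma_1\subset\mathrm{PU}(2,1)$ be a non-uniform lattice. There is a $\Gamma_1$-invariant family $\cH$ of open horoballs with pairwise disjoint closures, consisting of finitely many orbits, such that $\Gamma_1$ acts cocompactly on the complement of their union. The stabilizer of $H\in\cH$ acts cocompactly on $\partial H$. We fix $\cH$ and use it for all subgroups of finite index in $\Gamma_1$.

\begin{definition}
A subgroup $\Gamma\subset\Gamma_1$ is \emph{$R$-deep} if $d(x,\gamma x)\geq R$ whenever $H\in\cH$, $x\in\partial H$, and $\gamma\in\Gamma\setminus\{1\}$ stabilizes $H$.
\end{definition}

Every subgroup of an $R$-deep group is $R$-deep.

\begin{lemma}\label{deepexists}
For every $R$, the group $\Gamma_1$ has an $R$-deep normal subgroup of finite index.
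\end{lemma}

\begin{proof}
Choose a compact set whose $\Gamma_1$-translates cover all the horospheres $\partial H$. Only finitely many non-trivial elements of $\Gamma_1$ move a point of this set by less than $R$. Being finitely generated and linear, $\Gamma_1$ is residually finite. Hence it has a normal subgroup of finite index which contains none of these elements, and therefore none of their conjugates.
\end{proof}

Let $\Gamma\subset\Gamma_1$ be torsion-free of finite index, and put $M=\Gamma\backslash\BB$. Let $U\subset M$ be the image of the horoballs, and let $b\colon M\to[0,\infty)$ be the distance to the compact set $M\setminus U$. We use the following standard facts.
\begin{enumerate}
\item[(C1)] The components of $U$ correspond to the ends of $M$, which are called cusps. Each component is $\pi_1$-injective in $M$. It retracts onto a $3$-manifold finitely covered by a circle bundle over a torus, so its second Betti number is at most $3$.
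\item[(C2)] The function $b$ is smooth on $U$, with gradient of norm $1$. The gradient flow from $\{b=t\}$ back to $\partial U$ multiplies lengths by at most $e^{2t}$.
\end{enumerate}
In particular, if $\Gamma$ is $R$-deep, then a loop in $\{b=t\}$ which is not null-homotopic in $U$ has length at least $Re^{-2t}$.

\section{Compactifications of deep ball quotients}\label{sec:deep}

In this section $\Gamma\subset\Gamma_1$ is torsion-free, of finite index and $24$-deep. We keep the notation $M$, $U$, $b$ of Section \ref{sec:cusps}.

\subsection{Planar surfaces}
A \emph{straight triangle} in $\BB$ is the map from a $2$-simplex obtained by joining a point $o$ to all points of a geodesic segment, every geodesic being parametrized with constant speed. It is smooth away from the vertex $o$. We recall a standard bound (cf.\ \cite{IY82}).

\begin{lemma}\label{triangle}
A straight triangle has area at most $\pi$.
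\end{lemma}

\begin{proof}
Let $\sigma(s)$ be the side opposite to $o$, parametrized by arc length. We may assume that $o$ is not on the geodesic line containing $\sigma$, since otherwise the area is zero. Put $r(s)=d(o,\sigma(s))$ and write $r'=\cos\theta$ with $0<\theta<\pi$. Since the curvature is at most $-1$, Hessian comparison gives $r''\geq\sin^2\theta$. Thus $-\theta'\geq\sin\theta$, and $\int\sin\theta\,ds\leq\pi$.

Along the segment from $o$ to $\sigma(s)$, the normal part of the variation field is a Jacobi field which vanishes at $o$ and has norm $\sin\theta$ at the other end. At distance $\rho$ from $o$ its norm is at most $\sin\theta\,\sinh\rho/\sinh r$. Since $\int_0^r\sinh\rho\,d\rho\leq\sinh r$, the area is at most $\int\sin\theta\,ds$.
\end{proof}

\begin{proposition}\label{planar}
Let $\Sigma$ be a compact connected oriented surface of genus $0$, and let $h\colon(\Sigma,\partial\Sigma)\to(M,U)$ be continuous. Then $h_*[\Sigma]=0$ in $\rH_2(M,U;\ZZ)$.
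\end{proposition}

\begin{proof}
Suppose not, and choose a counterexample for which the number $k$ of boundary circles is minimal. Every counterexample with this value of $k$ has the following two properties.
\begin{enumerate}
\item[(i)] \emph{No boundary circle is null-homotopic in $U$.} Otherwise we glue in a disc mapping to $U$. This lowers $k$ and does not change the relative class.
\item[(ii)] \emph{No path in $h^{-1}(U)$ joins two distinct boundary circles.} Otherwise the open set $h^{-1}(U)$ contains a properly embedded arc joining two distinct boundary circles. Removing a thin band around this arc leaves a connected surface of genus $0$ with $k-1$ boundary circles and the same relative class.
\end{enumerate}
We have $k\neq0$ because $\pi_2(M)=0$, and $k\neq1$ by (i) and (C1).

We now straighten $h$. After a homotopy of maps of pairs, we may assume that $b\circ h>1$ on $\partial\Sigma$. Decompose $\Sigma$ into triangles, with one vertex on each boundary circle and no other vertex. By Euler's formula there are $3k-4$ triangles. Lift $h$ to $\BB$ on each triangle, and replace the lift by a straight triangle with the same vertices. These maps agree along edges after projection to $M$, and so do the geodesic homotopies joining them to the lifts of $h$. As horoballs are convex, $\partial\Sigma$ stays in $\{b>1\}$ during the homotopy. The new map, again called $h$, is therefore a minimal counterexample, and it satisfies (i) and (ii). By Lemma \ref{triangle},
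\begin{equation}\label{upper}
\Area(h)\leq(3k-4)\pi .
\end{equation}

By Sard's theorem, almost every $t\in(0,1)$ is a regular value of $b\circ h$ on every edge and every triangle. For such $t$, the level set $(b\circ h)^{-1}(t)$ is a finite disjoint union of piecewise smooth circles in the interior of $\Sigma$. Let $\Sigma_i$ be the component of $\{b\circ h\geq t\}$ containing the $i$-th boundary circle. By (ii), the surfaces $\Sigma_1,\dots,\Sigma_k$ are disjoint.

Each $\Sigma_i$ has genus $0$ and maps to $U$. Its boundary consists of the $i$-th boundary circle and some level circles. If all these level circles were null-homotopic in $U$, so would be the $i$-th boundary circle, contrary to (i). Hence the level set contains $k$ distinct circles which are not null-homotopic in $U$. The image of each has length at least $24e^{-2t}$. By (C2) and the coarea formula,
\[
\Area(h)\geq24k\int_0^1e^{-2t}\,dt=12(1-e^{-2})k>10k>3\pi k .
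\]
This contradicts \eqref{upper}.
\end{proof}

\subsection{A lower bound for $\beta$}

\begin{corollary}\label{bound}
Suppose that $M$ has $\nu$ cusps and is a Zariski open subset of a smooth projective surface $S$. Then
\[
\beta(S)\geq\chi(M)-1-3\nu,
\]
where $\chi$ denotes the topological Euler characteristic.
\end{corollary}

\begin{proof}
We use rational coefficients. The set $K=M\setminus U$ is compact, and excision gives $\rH_2(S,S\setminus K)=\rH_2(M,U)$.

Represent an element of $\pi_2(S)$ by a smooth map $h$ from the $2$-sphere which is transverse to the compact hypersurface $\{b=1\}\subset M$. Then $h^{-1}(\{b\leq1\})$ is a finite union of compact surfaces of genus $0$, whose boundaries map to $U$. The rest of the sphere maps to $S\setminus K$. By Proposition \ref{planar}, the class of $h$ vanishes in $\rH_2(S,S\setminus K)$.

It follows from \eqref{hopf} that the image of
\[
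\rH^2(M,U)=\rH^2(S,S\setminus K)\longrightarrow\rH^2(S)
\]
lies in $\rH^2(\pi_1(S))$. The restriction of this image to $M$ is the kernel of $\rH^2(M)\to\rH^2(U)$. Therefore $\beta(S)\geq b_2(M)-b_2(U)$. We have $b_2(U)\leq3\nu$ by (C1), and $b_2(M)\geq\chi(M)-1$ because $b_0(M)=1$ and $b_4(M)=0$.
\end{proof}

\section{A free involution on a cover of Hirzebruch's surface}\label{sec:inv}

\subsection{Hirzebruch's ball quotient}
Let $\zeta=e^{\pi i/3}$, $E=\CC/\ZZ[\zeta]$ and $A=E\times E$, with coordinates $(z,w)$. The four elliptic curves
\[
T_0=\{w=0\},\quad T_\infty=\{z=0\},\quad T_1=\{w=z\},\quad T_\zeta=\{w=\zeta z\}
\]
meet only at the origin, where they are pairwise transverse. Let $\widehat A$ be the blow-up of $A$ at the origin. The strict transforms $\widehat T_j$ are disjoint. Let $D$ be their union, and put $X=\widehat A\setminus D$. Then $\chi(X)=1$.

\begin{theorem}[Hirzebruch \cite{Hi84}, Holzapfel \cite{Ho86}; see also \cite{DS18}]\label{hirz}
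The surface $X$ is isomorphic to $\Gamma_0\backslash\BB$ for a torsion-free non-uniform lattice $\Gamma_0\subset\mathrm{PU}(2,1)$.
\end{theorem}

The involution $-1$ of $A$ lifts to an involution $\iota$ of $\widehat A$ which preserves $X$. In the chart with coordinates $(z,u)$, where $u=w/z$, it is given by $\iota(z,u)=(-z,u)$. In this chart the exceptional curve is $\{z=0\}$, and $\widehat T_0=\{u=0\}$. The punctured disc
\[
\delta=\{z=0,\ 0<|u|<1\}\subset X
\]
is fixed pointwise by $\iota$.

Choose $x_0\in\delta$ and a lift $\tilde x_0\in\BB$, and identify $\Gamma_0$ with $\pi_1(X,x_0)$. Let $m\in\Gamma_0$ be the class of a positively oriented circle around the puncture of $\delta$. Let $\rho\in\mathrm{PU}(2,1)$ be the lift of $\iota$ fixing $\tilde x_0$. Then $\rho^2=1$, conjugation by $\rho$ induces $\iota_*$ on $\Gamma_0$, and $\rho$ commutes with $m$. We apply Section \ref{sec:cusps} to the lattice
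\[
\Gamma_1=\Gamma_0\rtimes\langle\rho\rangle .
\]

\subsection{Twisting the involution}
The element $\rho$ has fixed points, so Section \ref{sec:deep} applies to no subgroup containing it. We replace it by $m^N\rho$ for a suitable $N$.

\begin{proposition}\label{twist}
There exist $N\geq1$ and a torsion-free $24$-deep subgroup $\Gamma\subset\Gamma_1$ of finite index which contains $m^N\rho$.
\end{proposition}

\begin{proof}
By Lemma \ref{deepexists}, there is a $48$-deep normal subgroup $\Gamma'\subset\Gamma_1$ of finite index, and we may assume that $\Gamma'\subset\Gamma_0$. Choose $N\geq1$ with $m^N\in\Gamma'$.

Let $L=\mathcal O_A(T_0-T_\infty)$, and let $L^\times$ be the complement of the zero section in its total space. The canonical rational section of $L$ pulls back to a section on $\widehat A$ with divisor $\widehat T_0-\widehat T_\infty$. It therefore defines a morphism $\psi\colon X\to L^\times$. Since $T_0-T_\infty$ is invariant under $-1$, there is a unique lift of $-1$ to a linear involution of $L$ fixing the canonical section. The map $\psi$ is equivariant for this involution.

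Put $Q=\pi_1(L^\times,\psi(x_0))$. This is a central extension
\[
1\to\langle\kappa\rangle\to Q\to\Lambda\to1,\qquad\langle\kappa\rangle\cong\ZZ,\quad\Lambda=\pi_1(A).
\]
Write $\bar q$ for the image of $q\in Q$ in $\Lambda$, and $q\mapsto q^\iota$ for the induced involution of $Q$. This involution fixes $\kappa$ and acts by $-1$ on $\Lambda$. The map $\psi$ sends $\delta$ to the fibre of $L^\times$ over the origin, by a non-zero multiple of the coordinate $u$. Hence $\psi_*(m)=\kappa$.

Define a function $a\colon Q\to\ZZ$ by
\[
q\,q^\iota=\kappa^{a(q)} .
\]
Then $a(q^\iota)=a(q)$ and $a(\kappa)=2$. Let $\omega\colon\Lambda\times\Lambda\to\ZZ$ be the commutator form, so that $qq'=\kappa^{\omega(\bar q,\bar q')}q'q$. Exchanging the two middle factors of $qq'q^\iota q'^\iota$ gives
\[
a(qq')=a(q)+a(q')+\omega(\bar q,\bar q') .
\]
Thus $a$ modulo $4N$ is a homomorphism on the preimage of $4N\Lambda$. Its kernel
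\[
Q'=\{q\in Q\mid\bar q\in4N\Lambda,\ a(q)\equiv0\bmod4N\}
\]
has finite index in $Q$, is stable under the involution, and contains $\kappa^{2N}$.

Put $\Gamma^+=\Gamma'\cap\psi_*^{-1}(Q')$ and $s=m^N\rho$. Both $m$ and $\rho$ normalize $\Gamma^+$, and $s^2=m^{2N}\in\Gamma^+$. Hence
\[
\Gamma=\Gamma^+\cup\Gamma^+s
\]
is a subgroup of finite index in $\Gamma_1$. If $\gamma\in\Gamma^+$ and $q=\psi_*(\gamma)$, then
\[
\psi_*\big((\gamma s)^2\big)=q\,\kappa^Nq^\iota\kappa^N=\kappa^{a(q)+2N}.
\]
The exponent is congruent to $2N$ modulo $4N$, so $\gamma s$ has infinite order. Since $\Gamma^+\subset\Gamma_0$ is torsion-free, so is $\Gamma$.

Finally, let $\gamma\in\Gamma\setminus\{1\}$ stabilize $H\in\cH$, and let $x\in\partial H$. Then $\gamma^2$ is a non-trivial element of $\Gamma'$ stabilizing $H$. Therefore $48\leq d(x,\gamma^2x)\leq2\,d(x,\gamma x)$.
\end{proof}

\subsection{The involution at the boundary}\label{sec:boundary}
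Fix $\Gamma$ and $s=m^N\rho$ as in Proposition \ref{twist}, and put $X^+=(\Gamma\cap\Gamma_0)\backslash\BB$. The element $s$ induces an involution $\tau$ of $X^+$ which covers $\iota$. It has no fixed point, because $\Gamma$ is torsion-free, and $X^+/\tau=\Gamma\backslash\BB$.

Let $Y$ be the normalization of $\widehat A$ in the finite \'etale cover $X^+\to X$. Since $D$ is smooth, $Y$ is a smooth projective surface, and the reduced preimage of $D$ is \'etale over $D$. The involution $\tau$ extends to $Y$.

\begin{lemma}\label{cusp}
There is a curve $C\subset Y$ lying over $\widehat T_0$ and a point $y_0\in C$ with the following properties. With $y_0$ as origin, $C$ is an elliptic curve, the map $C\to T_0$ is an isogeny, and $\tau$ preserves $C$ and acts on it by $-1$.
\end{lemma}

\begin{proof}
Let $\tilde\delta\subset\BB$ be the component of the preimage of $\delta$ containing $\tilde x_0$. It is preserved by $m$ and by $\rho$, hence by $s$. Its image in $X^+$ is a $\tau$-stable connected finite cover of $\delta$, and so is a punctured disc. The puncture is filled by a single point $y_0\in Y$, lying over $(z,u)=(0,0)$. Thus $\tau(y_0)=y_0$.

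Let $C$ be the component through $y_0$ of the reduced preimage of $\widehat T_0$. It is preserved by $\tau$. The map $C\to T_0$ is \'etale and sends $y_0$ to the origin, so it is an isogeny. The automorphism $\tau|_C$ fixes $y_0$ and covers $-1$, so it equals $-1$.
\end{proof}

\section{Unboundedness of fundamental groups}\label{sec:main}

We keep the notation of Section \ref{sec:boundary}.

\subsection{Fibrations over an elliptic curve}
Let $p\colon Y\to E$ be the composition of $Y\to A$ with $(z,w)\mapsto z+w$. Then $p\circ\tau=-p$. The function $z+w$ is non-constant on each of $T_0$, $T_\infty$, $T_1$, $T_\zeta$. Hence $p$ is finite on the preimage of $D$, and $p|_C\colon C\to E$ is an isogeny.

The fibre product $Y\times_EC$ is finite \'etale over $Y$. Let $Y_1$ be its connected component containing the curve $\{(c,c)\mid c\in C\}$. The second projection $h_1\colon Y_1\to C$ has the section $e_1(c)=(c,c)$. The finite part of its Stein factorization is then an irreducible cover of $C$ with a section, so $h_1$ has connected fibres. Let $\gamma$ be the genus of the general fibre. By Lemma \ref{cusp}, the involution $(y,c)\mapsto(\tau y,-c)$ sends $e_1(c)$ to $e_1(-c)$. It therefore restricts to an involution $\tau_1$ of $Y_1$.

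For $n\geq1$, let
\[
Y_n=\{(y,c)\in Y_1\times C\mid h_1(y)=nc\}
\]
be the pull-back of $h_1$ along multiplication by $n$. It is connected, since $h_1$ has connected fibres, and it is \'etale of degree $n^2$ over $Y_1$. It carries a genus $\gamma$ fibration $h_n$, a section $e_n$ and an involution $\tau_n$, given by
\[
h_n(y,c)=c,\qquad e_n(c)=(e_1(nc),c),\qquad\tau_n(y,c)=(\tau_1y,-c).
\]
Both $h_n$ and $e_n$ intertwine $\tau_n$ with $-1$.

Let $D_n\subset Y_n$ be the reduced preimage of $D$, and put $X_n=Y_n\setminus D_n$. The map $D_1\to C$ is finite; let $d$ be its degree. The map $D_n\to C$ is obtained from it by base change, so $D_n$ has at most $d$ components for every $n$.

\subsection{Descent to the projective line}
The finite \'etale map $X_n\to X^+$ intertwines $\tau_n$ with the free involution $\tau$. Hence $\tau_n$ acts freely on $X_n$, and
\[
M_n=X_n/\tau_n
\]
is a connected finite cover of $\Gamma\backslash\BB$. It is thus the quotient of $\BB$ by a torsion-free $24$-deep subgroup of finite index in $\Gamma_1$. The ends of $X_n$ correspond to the components of $D_n$, so $M_n$ has at most $d$ cusps. Since $\chi(X)=1$, the integer $\chi(M_1)=\frac12\chi(X_1)$ is positive, and
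\[
\chi(M_n)=n^2\chi(M_1)\geq n^2 .
\]

Let $W_n$ be the minimal resolution of $Y_n/\tau_n$. It is a smooth projective surface containing $M_n$ as a Zariski open subset. Corollary \ref{bound} gives
\begin{equation}\label{growth}
\beta(W_n)\geq n^2-1-3d .
\end{equation}

Identify $C/\{\pm1\}$ with $\PP^1$. Then $h_n$ induces a genus $\gamma$ fibration $W_n\to\PP^1$. The section $e_n$ descends to a section of $Y_n/\tau_n\to\PP^1$. The latter lifts to $W_n$, because $Y_n/\tau_n$ has only finitely many singular points.

Let $\lambda_n\colon\PP^1\to\PP^1$ be the Latt\`es map induced by multiplication by $n$ on $C$. It has degree $n^2$. The natural map
\[
Y_n/\tau_n\longrightarrow(Y_1/\tau_1)\times_{\PP^1,\lambda_n}\PP^1
\]
is an isomorphism on general fibres. So $W_n$ is a smooth model of the pull-back of $W_1\to\PP^1$ along $\lambda_n$.

\subsection{Proof of Theorem \ref{main}}
Put $g_0=3\gamma$ and let $g\geq g_0$. Apply Lemma \ref{raise} to the generic fibre of $W_1\to\PP^1$, and let $f\colon S\to\PP^1$ be a smooth projective model of the resulting curve. This is a genus $g$ fibration with a section, and there is a dominant rational map $S\dashrightarrow W_1$ over $\PP^1$. After pull-back along $\lambda_n$ we obtain a dominant rational map $S_n\dashrightarrow W_n$. By Lemma \ref{monotone} and \eqref{growth},
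\[
\beta(S_n)\geq\beta(W_n)\geq n^2-1-3d .
\]
Each $S_n$ can be chosen to carry a genus $g$ fibration over $\PP^1$ with a section. Since $\beta(S_n)$ is finite and depends only on $\pi_1(S_n)$, infinitely many of these groups are pairwise non-isomorphic. \qed

\begin{proof}[Proof of Corollary \ref{anybase}]
Pull the fibrations $S_n\to\PP^1$ back along a fixed finite map $B\to\PP^1$, and apply Lemma \ref{monotone} to smooth models of the pull-backs.
\end{proof}

\begin{remark}
The bound of Corollary \ref{bound} is sharp for $W_n$ up to an additive constant. The fixed points of $\tau_n$ lie on $D_n$, above the four points of $C[2]$. So there are at most $4d$ of them, and they give nodes of $Y_n/\tau_n$. It follows that $\chi(W_n)-\chi(M_n)$ is bounded. As $b_1(W_n)\leq2\gamma$, the difference $b_2(W_n)-\beta(W_n)$ is bounded as well.
\end{remark}

\section{Unboundedness of \'etale fundamental groups}\label{sec:etale}

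In this section $E$ is any elliptic curve, and $\pi\colon G\to E$ is a double cover branched at two points, so that $G$ has genus $2$.

\subsection{The fibrations}
For $n\geq1$ put
\[
V_n=\{(x_1,x_2,v)\in G\times G\times E\mid\pi(x_1)-\pi(x_2)=2nv\}.
\]
This surface is finite \'etale over $G\times G$. The fibre of $V_n\to E$ over a general $v$ is the fibre product of two double covers of $E$ with disjoint branch loci. It is a connected $(\ZZ/2)^2$-cover of $E$ with four branch points, and so has genus $5$. The map $V_n\to E$ is a submersion except at the finitely many points where both $x_1$ and $x_2$ are ramification points of $\pi$. In particular, all its fibres are reduced.

The involution $(x_1,x_2,v)\mapsto(x_2,x_1,-v)$ has as fixed locus the four curves
\[
\{(x,x,v)\mid x\in G\},\qquad v\in E[2].
\]
The quotient $Z_n$ of $V_n$ by this involution is therefore smooth, and it carries a genus $5$ fibration $Z_n\to E/\{\pm1\}=\PP^1$.

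\begin{lemma}\label{nomultiple}
The fibration $Z_n\to\PP^1$ has no multiple fibre.
\end{lemma}

\begin{proof}
Away from the image of $E[2]$, its fibres are isomorphic to those of $V_n\to E$. Let $v_0\in E[2]$. At a general point of the corresponding fixed curve, local coordinates on $V_n$ are given by $\xi=\pi(x_1)+\pi(x_2)$ and $\eta=v-v_0$. The involution is $(\xi,\eta)\mapsto(\xi,-\eta)$. So $(\xi,\eta^2)$ are coordinates on $Z_n$, and $\eta^2$ is a coordinate on $\PP^1$. The image of the fixed curve is thus a component of multiplicity one of its fibre.
\end{proof}

\subsection{Proof of Theorem \ref{etale}}
By Lemma \ref{nomultiple}, it remains to study $\pi_1(Z_n)$. For $k\geq1$ put
\[
G_k=\{(x,a)\in G\times E\mid\pi(x)=ka\}.
\]
This curve is connected, being a ramified double cover of $E$. The group $E[k]$ acts freely on it with quotient $G$, so its genus is $k^2+1$. The map
\[
G_{2n}\times G_{2n}\to V_n,\qquad\big((x_1,a_1),(x_2,a_2)\big)\mapsto(x_1,x_2,a_1-a_2),
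\]
is the quotient by the diagonal action of $E[2n]$. It intertwines the exchange of factors with the involution of $V_n$. Hence $Z_n=P/E[2n]$, where $P=\Sym^2G_{2n}$.

Since $E[2n]$ acts freely on $G_{2n}$, one of its elements has a fixed point on $P$ if and only if it lies in $E[2]$. Put $Z_n'=P/E[2]$. Then $E[2n]/E[2]$ acts freely on $Z_n'$, so $Z_n'\to Z_n$ is a finite \'etale cover.

The map $\pi_1(P)\to\pi_1(Z_n')$ is surjective. Otherwise $P\to Z_n'$ would factor through a non-trivial connected \'etale cover of $Z_n'$. Such a cover has the form $P/J$ for a proper subgroup $J\subset E[2]$, and this is impossible because every element of $E[2]$ has a fixed point on $P$. Now $\pi_1(P)\cong\rH_1(G_{2n},\ZZ)$ is abelian. So $\pi_1(Z_n')$ is a finitely generated abelian group. As $G_{2n}/E[2]\cong G_n$, its rank is
\[
\dim\rH^1(P,\QQ)^{E[2]}=\dim\rH^1(G_n,\QQ)=2n^2+2 .
\]

Thus $\pi_1(Z_n)$ contains $\ZZ^{2n^2+2}$ with finite index, and the \'etale fundamental group of $Z_n$ contains $\widehat\ZZ^{\,2n^2+2}$ as an open subgroup. Every open subgroup of $\widehat\ZZ^{\,r}$ is isomorphic to $\widehat\ZZ^{\,r}$, so these profinite groups are pairwise non-commensurable. \qed

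\end{document}
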